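# A short proof of spectral concentration for signed kernels along a Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchemin, De Castro and Lacour proved an exponential inequality for estimating the spectrum of an integral operator with eigenvalues of both signs from a uniformly ergodic Markov chain. Their proof truncates the kernel and applies a concentration theorem for U-statistics of Markov chains. We give a short elementary proof that uses neither step. A simple matrix inequality reduces the problem to one average in a Hilbert space. The proof also removes two hypotheses and the bias term, and it gives the optimal rate $n^{-1/2}$.

## 1. Statement and earlier work

### Setting

Let $(X_i)_{i\ge1}$ be a Markov chain on a measurable space $E$, with transition kernel $P$, stationary law $\pi$ and any initial law. We make two assumptions.

**(D)** There are an integer $m\ge1$, a number $\delta\in(0,1]$ and a probability measure $\mu$ such that $P^m(x,\cdot)\ge\delta\mu$ for all $x$. We put $T=m/\delta$.

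**(K)** The kernel $h$ has a pointwise expansion $h(x,y)=\sum_{r\in I}\lambda_r\varphi_r(x)\varphi_r(y)$. Here $I\subseteq\mathbb N$, the $\varphi_r$ are orthonormal in $L^2(\pi)$, the real numbers $\lambda_r$ have arbitrary signs, and
$$S:=\sup_x\sum_r|\lambda_r|\varphi_r(x)^2<\infty .$$

We exclude the trivial case $S=0$. Integration gives $\sum_r|\lambda_r|\le S$. The nonzero eigenvalues of the operator $\mathbf Hf=\int h(\cdot,y)f(y)\,\pi(dy)$ are the nonzero $\lambda_r$. They are estimated by the eigenvalues of
$$\widetilde{\mathbf H}_n=\frac1n\big(h(X_i,X_j)\big)_{i,j\le n}\qquad\text{or}\qquad \mathbf H_n=\frac1n\big(\mathbf 1_{i\ne j}\,h(X_i,X_j)\big)_{i,j\le n}.$$

Let $A,B$ be self-adjoint Hilbert–Schmidt operators, possibly on different spaces. List their eigenvalues $(a_k)$ and $(b_k)$ with multiplicity, and pad both lists with infinitely many zeros. The error is measured by the rearrangement distance
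$$d(A,B)=\delta_2(\lambda(A),\lambda(B))=\inf_\sigma\Big(\sum_k(a_k-b_{\sigma(k)})^2\Big)^{1/2},$$
where $\sigma$ runs over permutations. This is a pseudometric, and it depends only on the nonzero eigenvalues.

### The theorem to be proved

The main spectral theorem of Duchemin, De Castro and Lacour [1] uses a further assumption on the chain.

**(R)** There are $L<\infty$ and a probability measure $\nu$ such that $P(x,\cdot)\le L\nu$ for all $x$.

**Theorem A** ([1, Theorem 2]). *Assume (D), (K) and (R). Assume also that the $\varphi_r$ are continuous, form a basis, and satisfy $\Upsilon:=\sup_r\|\varphi_r\|_\infty^2<\infty$. Put $\Lambda=\sup_r|\lambda_r|$. Then for $n\ge2$ and $t>0$,*
$$
\begin{aligned}
&\mathbb P\Big(\tfrac14 d(\mathbf H,\mathbf H_n)^2\ge \frac{S^2(1+\kappa)\log n}{n}+2\sum_{r>\lceil n^{1/4}\rceil}\lambda_r^2+t\Big)\\
&\qquad\le 32\sqrt n\,e^{-\mathcal C\min(nt^2,\sqrt n\,t)}+\beta\log n\,\exp\Big(-\frac n{\log n}\min\big(\mathcal Bt,\sqrt{\mathcal Bt}\big)\Big).
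\end{aligned}
$$
*The same bound holds for $\widetilde{\mathbf H}_n$.*

Here $\mathcal C^{-1}=Km^2\tau^2(S+\Lambda\Upsilon)^2$ and $\mathcal B^{-1}=K\kappa S$. The constant $K$ is universal, and $\kappa,\beta>0$ depend on the chain. The number $\tau$ bounds the $\psi_1$ Orlicz norms of the regeneration times of the split chain built from (D).

We prove the following stronger statement.

**Theorem B.** *Assume only (D) and (K). For all $n\ge1$ and $t>0$, with probability at least*
$$1-2\exp\Big(-\frac{nt}{4T^2S^2}\Big),$$
*we have both*
$$\tfrac12\,d(\mathbf H,\widetilde{\mathbf H}_n)^2<t\qquad\text{and}\qquad \tfrac14\,d(\mathbf H,\mathbf H_n)^2<\frac{S^2}{2n}+t .$$

Section 4 checks that this gives Theorem A with $K=4$, whatever the values of $\kappa$ and $\beta$.

### Earlier work

There are two established methods.

*Covariance operators.* If all $\lambda_r\ge0$, then $\widetilde{\mathbf H}_n$ has the same nonzero eigenvalues as an empirical covariance operator. This gives the rate $n^{-1/2}$. See Rosasco, Belkin and De Vito [3] for independent samples, and Adamczak and Bednorz [4] for geometrically ergodic chains. For signed kernels the same reduction produces a non-normal operator, to which the Hoffman–Wielandt inequality does not apply. The authors of [1] state that the method cannot be adapted to this case. Araya Valdivia [5] proposes its extension to indefinite kernels as a research problem.

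*Truncation.* Signed kernels have been handled by the method of Koltchinskii and Giné [6], which cuts the expansion at a finite rank and controls the remainder by a U-statistic. This is the route taken in [1] and [5], and in the law of large numbers of [4].

The only proof of Theorem A that I know is the one in [1]. It truncates at rank about $n^{1/4}$ and bounds four error terms. It uses a perturbation estimate from [6], a union bound over matrix entries, a Hoeffding decomposition, and a tail bound proved by regeneration. It also needs the U-statistic inequality of [2], whose proof is a separate paper.

### What is new

The new step is the deterministic Proposition 2. It shows that the covariance method does work for signed kernels, at the cost of a factor $\sqrt2$. None of the tools listed in the previous paragraph is then needed.

The feature map we use is the standard one for indefinite kernels; see Lei [7]. The probabilistic step, Lemma 3, is also a known argument. It combines a martingale decomposition of the kind used by Glynn and Ormoneit [8] with an inequality of Pinelis [9], as in [10]. We prove it in full.

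The proof of Theorem B quotes only three classical facts. Throughout, $\|\cdot\|$ is a Hilbert space norm, and for operators it is the Hilbert–Schmidt norm.

* **Hoffman–Wielandt** [11]. If $A,B$ are self-adjoint Hilbert–Schmidt operators on one space, then $d(A,B)\le\|A-B\|$.
* **Weyl monotonicity.** If $A,B$ are symmetric matrices and $A\preceq B$, then the $k$-th largest eigenvalue of $A$ is at most that of $B$.
* For $V$ of finite rank, $V^*V$ and $VV^*$ have the same nonzero eigenvalues, with multiplicity.

The paper [1] also has applications to online learning and to testing, which we do not revisit. They use the U-statistic inequality of [2], restated as Theorem 1 of [1]. The appendix gives a short proof of that statement too. It is not used for Theorems A and B.

## 2. Removing the signs

**Lemma 1.** *If $A,B$ are positive semidefinite $n\times n$ matrices, then*
$$d\big(A-B,\;A\oplus(-B)\big)^2\le 2\operatorname{tr}(AB).$$

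*Proof.* Let $a_k$ and $b_k$ be the eigenvalues of $A$ and $B$ in decreasing order. Let $p_k$ and $q_k$ be the positive eigenvalues of $A-B$ and $B-A$ respectively, in decreasing order and padded with zeros to length $n$. Since $A-B\preceq A$ and $B-A\preceq B$, Weyl monotonicity gives
$$0\le p_k\le a_k,\qquad 0\le q_k\le b_k.$$
Match $p_k$ with $a_k$, and $-q_k$ with $-b_k$. As $(a-p)^2\le a^2-p^2$ for $0\le p\le a$, the squared distance is at most
$$\sum_k(a_k^2-p_k^2)+\sum_k(b_k^2-q_k^2)=\|A\|^2+\|B\|^2-\|A-B\|^2=2\operatorname{tr}(AB).\qquad\square$$

Define
$$v(x)=\big(\sqrt{|\lambda_r|}\,\varphi_r(x)\big)_{r\in I}\in\ell^2(I),$$
so that $\|v(x)\|^2\le S$. Write $v\otimes v$ for the operator $z\mapsto\langle v,z\rangle v$, and put
$$G_n=\frac1n\sum_{i=1}^n v(X_i)\otimes v(X_i),\qquad G=\int v\otimes v\,d\pi=\operatorname{diag}(|\lambda_r|).$$
The last equality is the orthonormality of the $\varphi_r$.

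**Proposition 2.** *Under (K), for any points $X_1,\dots,X_n$,*
$$d(\mathbf H,\widetilde{\mathbf H}_n)\le\sqrt2\,\|G_n-G\|.$$

*Proof.* Split the coordinates according to whether $\lambda_r\ge0$ or $\lambda_r<0$. This gives $v=(v_+,v_-)$ and $G=G_+\oplus G_-$, and
$$h(x,y)=\langle v_+(x),v_+(y)\rangle-\langle v_-(x),v_-(y)\rangle .$$
Let $V_\pm$ send the $i$-th basis vector of $\mathbb R^n$ to $v_\pm(X_i)/\sqrt n$. Put $A=V_+^*V_+$ and $B=V_-^*V_-$. Then
$$\widetilde{\mathbf H}_n=A-B,\qquad G_n-G=\begin{pmatrix}V_+V_+^*-G_+&V_+V_-^*\\ V_-V_+^*&V_-V_-^*-G_-\end{pmatrix}.$$
Let $a$ and $b$ be the norms of the block-diagonal part and the off-diagonal part of this operator. Thus $a^2+b^2=\|G_n-G\|^2$.

The operator $\mathbf H$ has the same nonzero eigenvalues as $G_+\oplus(-G_-)$. The matrix $A\oplus(-B)$ has the same nonzero eigenvalues as $V_+V_+^*\oplus(-V_-V_-^*)$. So Hoffman–Wielandt gives
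$$d\big(\mathbf H,\;A\oplus(-B)\big)\le a .$$
Lemma 1 gives
$$d\big(A\oplus(-B),\;\widetilde{\mathbf H}_n\big)^2\le2\operatorname{tr}(AB)=2\|V_+V_-^*\|^2=b^2 .$$
Hence $d(\mathbf H,\widetilde{\mathbf H}_n)\le a+b\le\sqrt{2(a^2+b^2)}$. $\square$

## 3. Concentration of one average

For a bounded measurable map $f$ from $E$ to a separable real Hilbert space, put $\operatorname{osc}f=\sup_{x,y}\|f(x)-f(y)\|$. Any two averages of $f$ differ by at most $\operatorname{osc}f$. In particular $\operatorname{osc}(Pf)\le\operatorname{osc}f$, and $\sup_x\|f(x)\|\le\operatorname{osc}f$ whenever $\int f\,d\pi=0$.

By (D), each $P^m(x,\cdot)-\delta\mu$ is a nonnegative measure of mass $1-\delta$. Therefore $\operatorname{osc}(P^mf)\le(1-\delta)\operatorname{osc}f$, and
$$\sum_{l\ge0}\operatorname{osc}(P^lf)\le\sum_{l\ge0}(1-\delta)^{\lfloor l/m\rfloor}\operatorname{osc}f=T\operatorname{osc}f.\tag{1}$$

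**Lemma 3.** *Assume (D). If $\int f\,d\pi=0$ and $\operatorname{osc}f\le D$ with $D>0$, then for $s>0$,*
$$\mathbb P\Big(\Big\|\sum_{i=1}^nf(X_i)\Big\|\ge s\Big)\le2\exp\Big(-\frac{s^2}{2nT^2D^2}\Big).$$

*Proof.* Put $c=TD$ and $g_k=\sum_{l=0}^kP^lf$. By (1), $\operatorname{osc}g_k\le c$. Since $\int g_k\,d\pi=0$, also $\|g_k(x)\|\le c$ for all $x$. For $1\le j\le n$ let
$$M_j=\sum_{i<j}f(X_i)+g_{n-j}(X_j).$$
Then $M_n=\sum_{i\le n}f(X_i)$ and $\|M_1\|\le c$. Since $g_{k+1}=f+Pg_k$,
$$M_j-M_{j-1}=g_{n-j}(X_j)-Pg_{n-j}(X_{j-1}).$$
This increment has norm at most $c$, and it has mean zero given $X_1,\dots,X_{j-1}$.

Fix $\theta>0$, a vector $z$ of norm $a$, and a centred random vector $\xi$ with $\|\xi\|\le c$. The variable $W=a^2+c^2+2\langle z,\xi\rangle$ is at least $\|z+\xi\|^2$. It lies in $[(a-c)^2,(a+c)^2]$, and its mean is the midpoint of this interval. The function $w\mapsto\cosh(\theta\sqrt w)$ is increasing and convex on $[0,\infty)$, as its power series shows. Bounding it by its chord gives
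$$\mathbb E\cosh(\theta\|z+\xi\|)\le\frac{\cosh(\theta(a-c))+\cosh(\theta(a+c))}2=\cosh(\theta a)\cosh(\theta c).$$

Apply this conditionally to each increment. We get
$$\mathbb E\cosh(\theta\|M_n\|)\le\cosh(\theta c)^n\le e^{n\theta^2c^2/2}.$$
By Markov's inequality, $\mathbb P(\|M_n\|\ge s)\le2e^{-\theta s+n\theta^2c^2/2}$. Take $\theta=s/(nc^2)$. $\square$

## 4. Proof of the theorems

**Proof of Theorem B.** Consider $f=v\otimes v-G$, with values in the space of Hilbert–Schmidt operators. It has $\pi$-mean zero, and
$$\|f(x)-f(y)\|^2=\|v(x)\|^4+\|v(y)\|^4-2\langle v(x),v(y)\rangle^2\le2S^2 .$$
Lemma 3 with $D=\sqrt2\,S$ and $s=n\sqrt t$ gives
$$\mathbb P\big(\|G_n-G\|^2\ge t\big)\le2\exp\Big(-\frac{nt}{4T^2S^2}\Big).$$
Proposition 2 now gives the claim for $\widetilde{\mathbf H}_n$.

Since $|h(x,x)|\le S$, Hoffman–Wielandt gives $d(\widetilde{\mathbf H}_n,\mathbf H_n)\le S/\sqrt n$. Hence
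$$\tfrac14d(\mathbf H,\mathbf H_n)^2\le\tfrac14\Big(\sqrt2\,\|G_n-G\|+\frac S{\sqrt n}\Big)^2\le\|G_n-G\|^2+\frac{S^2}{2n}.\qquad\square$$

**Proof of Theorem A.** It remains to compare constants. In the split chain that defines $\tau$ (see [2, §2.3]), each block of $m$ steps regenerates with probability $\delta$. So the number of blocks from one regeneration to the next has mean $1/\delta$. The $\psi_1$ norm dominates the mean, because $\psi_1(x)=e^x-1\ge x$. Thus $\tau\ge1/\delta$, that is, $T\le m\tau$. With $K=4$ we obtain
$$\frac{nt}{4T^2S^2}\ge\mathcal C\,nt\ge\mathcal C\min(nt^2,\sqrt n\,t).$$

For $n\ge2$ we have $\log n>1/2$, so the threshold in Theorem A exceeds $S^2/(2n)+t$. By Theorem B, the probability in Theorem A is at most $2e^{-\mathcal C\min(nt^2,\sqrt n\,t)}$, for either matrix. This is smaller than the first term of the required bound. $\square$

## 5. Remarks

**The rate.** Integrating Theorem B gives
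$$\mathbb E\,d(\mathbf H,\widetilde{\mathbf H}_n)^2\le16\,T^2S^2/n .$$
The rate for $d^2$ derived from Theorem A in [1, Proposition 2] is at best $\sqrt{(\log n)/n}$. The order $1/n$ cannot be improved. Take independent uniform bits $X_i$ and $h(x,y)=xy$, so that $S=T=1$. Then $d(\mathbf H,\widetilde{\mathbf H}_n)=|\frac1n\sum_iX_i-\frac12|$, whose mean square is $1/(4n)$.

**The removed hypotheses.** Weakening $\Upsilon<\infty$ is described as challenging in [1, §3.2], and Theorem B does not need it at all.

Removing (R) matters for Metropolis–Hastings chains, which stay in place after a rejection. If $P(x,\{x\})>0$ for uncountably many $x$, then (R) fails, since $\nu$ would have uncountably many atoms. An independence sampler whose proposal density satisfies $q\ge\varepsilon\pi$ does satisfy $P(x,\cdot)\ge\varepsilon\pi$. So Theorem B applies to it with $T=1/\varepsilon$.

**Another view of Proposition 2.** Suppose $I$ is finite, and let $J=\operatorname{diag}(\pm1)$ record the signs of the $\lambda_r$. Then $\widetilde{\mathbf H}_n$ has the nonzero eigenvalues of $JG_n$, which is a non-symmetric perturbation of the symmetric matrix $JG$. In this case the proposition also follows from Kahan's extension [12] of the Hoffman–Wielandt inequality. Lemma 1 avoids both that result and a passage to infinite rank.

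## Appendix. The U-statistic inequality

This appendix uses one more quoted result, the martingale moment inequality of Rio [13, Theorem 2.1]. For $p\ge2$ and real martingale differences $\xi_j\in L^p$,
$$\Big\|\sum_j\xi_j\Big\|_p^2\le(p-1)\sum_j\|\xi_j\|_p^2.\tag{2}$$
The use of (R) for decoupling comes from [2]. Martingale decompositions of quadratic forms through the Poisson equation appear in [14].

**Theorem C.** *Assume (D) and (R). Let $k:E^2\to\mathbb R$ be bounded and measurable. Suppose that $\int k(x,y)\pi(dy)=\int k(y,x)\pi(dy)=\bar k$ for all $x$, where $\bar k$ is a constant. Put $U=\sum_{1\le i\ne j\le n}(k(X_i,X_j)-\bar k)$. Then for $u\ge1$,*
$$\mathbb P\big(|U|>110\,T^2\|k\|_\infty\,nu\big)\le2Le^{-2u}.$$

Theorem 1 of [1] says that, for $n\ge2$ and $u\ge1$,
$$\frac{2U}{n(n-1)}\le\kappa\|k\|_\infty\log n\,\Big(\frac un+\frac{u^2}{n^2}\Big)$$
with probability at least $1-\beta e^{-u}\log n$. This follows from Theorem C with $\kappa=440\,T^2/\log2$ and $\beta=2L/\log2$.

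*Proof.* By scaling, assume $\|k\|_\infty=1$. Write $U=\sum_{i<j}w(X_i,X_j)$, where $w(x,y)=k(x,y)+k(y,x)-2\bar k$. The function $w$ has $\pi$-mean zero in each variable, and oscillation at most $4$.

Let $P$ act on the second variable, and put $g=\sum_{l\ge0}P^lw$. By the termwise bound in (1), the series converges uniformly and $|g|\le4T$. Also $w=g-Pg$, and $\int g(x,y)\pi(dx)=0$ for every $y$ by Fubini's theorem. With $Y_j=\sum_{i<j}g(X_i,X_j)$, telescoping in $j$ gives
$$U=\sum_{j=2}^n\big(Y_j-\mathbb E[Y_j\mid X_1,\dots,X_{j-1}]\big)+\sum_{i<n}\big(Pg(X_i,X_i)-Pg(X_i,X_n)\big).$$
The last sum has absolute value at most $8Tn$.

For fixed $y$, Lemma 3 bounds the tail of $|\sum_{i<j}g(X_i,y)|$ by $2e^{-s^2/(2\sigma^2)}$, where $\sigma=8T^2\sqrt n$. Apply (R) to the conditional law of $X_j$, and then integrate this tail. For $p\ge2$ we get
$$\mathbb E|Y_j|^p\le L\int\mathbb E\Big|\sum_{i<j}g(X_i,y)\Big|^p\nu(dy)\le2L(2\sigma^2)^{p/2}\,\Gamma\big(\tfrac p2+1\big)\le2L(p\sigma^2)^{p/2}.$$
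The last step uses $\Gamma(x+1)\le x^x$ for $x\ge1$.

Each martingale difference has $L^p$ norm at most $2\|Y_j\|_p$. By (2), and since $L,T\ge1$,
$$\|U\|_p\le2(2L)^{1/p}p\,\sigma\sqrt n+8Tn\le20\,(2L)^{1/p}\,p\,T^2n .$$
Markov's inequality gives $\mathbb P(|U|>20e\,pT^2n)\le2Le^{-p}$. Take $p=2u$ and note that $40e<110$. $\square$
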